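\documentclass[12pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{theorem}{\indent Theorem}
\newtheorem{lemma}[theorem]{\indent Lemma}
\newtheorem{corollary}[theorem]{\indent Corollary}
\newtheorem{example}{\indent Example}

\newcommand{\F}{\mathbb{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\Ball}{\mathfrak{B}}
\newcommand{\dist}{\mathsf{d}}
\newcommand{\Emph}[1]{\textbf{\emph{#1}}}

\title{On Nearly Perfect Covering Codes of Arbitrary Radius
and the Doubled Golay Code}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Boruchovsky, Etzion, and Roth described the binary codes with covering
radius one that meet the van Wee bound. For a larger radius $R$,
Sac Himelfarb and Schwartz gave a refined bound that depends on the
minimum distance and is strongest when this distance is $2R-1$ or $2R$.
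We prove that the strongest form holds for every code of length
$n\ge 2R$, whatever its minimum distance. The structure of the codes
that meet it is then studied, and for $n\equiv -2 \pmod{R+1}$ they are
classified for all $R\ge2$. Finally, we prove that a code of length $24$
and covering radius $3$ has at least $8192$ codewords, that is,
$K(24,3)=8192$. Consequently, appending a free coordinate to any
binary perfect code yields an optimal covering code.
\end{abstract}

\section{Introduction}
\label{sec:intro}

A perfect code is a covering code of the smallest possible size.
Appending a free coordinate doubles its size and preserves its covering
radius. For the Hamming codes the doubled code is again optimal, and
all codes with its parameters have a rigid structure. This paper
develops the corresponding bounds and structure for larger radii.

An \Emph{$(n,M)$ code} is a subset $\cC\subseteq\F_2^n$ with $M$
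elements. We write $\dist$ for the Hamming distance, $\Ball_t(v)$ for
the ball of radius $t$ around a word $v$, and $e_i$ for the $i$th unit
vector. Words at distance one are \Emph{neighbors}, written $u\sim v$.
A code is \Emph{$R$-covering} if the radius-$R$ balls around its
codewords cover $\F_2^n$, and $K(n,R)$ is the least size of such a code.
Since $K(n,R)\le2$ for $n<2R$, we assume throughout that $n\ge2R\ge2$.
Put
\[
V(n,R)\triangleq\sum_{i=0}^R\binom ni ,\qquad
\varepsilon\triangleq(R+1)\left\lceil\frac{n+1}{R+1}\right\rceil-(n+1),
\]
so that $0\le\varepsilon\le R$.

Several improvements of the sphere-covering bound have the form
\begin{equation}
\label{eq:bound}
M\cdot\left(V(n,R)-\frac{\varepsilon}{\rho+\varepsilon}\binom nR\right)
\ge 2^n ,
\end{equation}
where a smaller $\rho$ gives a stronger bound. Van Wee~\cite{vWee88}
proved~\eqref{eq:bound} with $\rho=n-R$; see also Struik~\cite{Str94}.
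His method was refined by Hou~\cite{Hou90} and Honkala~\cite{Hon91},
leading to $\rho=n-3+2/n$ for $R=2$ and $\rho=n-R-1$ for $R\ge3$
(see~\cite[Ch.~6]{CHLL97} for the ranges of validity and for related
bounds). Other lower bounds, which are better for many parameters, come
from linear inequalities~\cite{Zha91},~\cite{HaPl00} and from
semidefinite programming~\cite{GiPo25}.

Boruchovsky, Etzion, and Roth~\cite{BER25} studied equality in the van
Wee bound for $R=1$ and even~$n$. Their main structure theorem says that
every codeword then has a unique other codeword, its \Emph{partner},
within distance two. Sac Himelfarb and Schwartz~\cite{SaSc26} showed
that for $R\ge2$ only perfect codes meet that bound. They observed that
a code with covering radius $R$ and minimum distance $d$
satisfies~\eqref{eq:bound} with $\rho=n+1-R-\lceil d/2\rceil$, and they
called a non-perfect code that meets this refined bound \Emph{nearly
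perfect}. They proved that such a code has $d\in\{2R-1,2R\}$, classified
these codes for $R=2,3$, and showed that there are finitely many for
each $R\ge3$. A covering code may have $d\le2$, so their refinement does
not improve the van Wee bound on $K(n,R)$.

\begin{example}
\label{ex:golay}
Let $n=24$ and $R=3$, so $\varepsilon=3$. The doubled Golay code gives
$K(24,3)\le8192$. The values $\rho=21$, $20$, and $19$
in~\eqref{eq:bound} give $M\ge8098$, $M\ge8141$, and $M\ge8189$,
respectively. The first is the van Wee bound, and the last is the bound
of~\cite{SaSc26} for codes with $d\ge5$.\qed
\end{example}

Section~\ref{sec:over} sets up the counting and proves a lemma that
controls arbitrary clusters of close codewords. It is used as follows.
\begin{itemize}
\item
In Section~\ref{sec:bound} we prove~\eqref{eq:bound} with
$\rho=n+1-2R$ for all $R$-covering codes, with no assumption on~$d$.
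\item
In Section~\ref{sec:struct} we consider equality. For $R=1$ we recover
the partner theorem. For $R\ge2$ the condition $d\ge2R-1$ turns out to
be a consequence of equality, except for $(6,4)$ codes. For
$\varepsilon=1$ we classify the nearly perfect codes of every radius
$R\ge2$.
\item
In Section~\ref{sec:golay} we close the gap in Example~\ref{ex:golay}
by proving that $K(24,3)=8192$. To our knowledge, this value was not
previously determined. The proof does not use a computer.
\end{itemize}
The questions that remain open are listed in Section~\ref{sec:conclude}.

\section{Over-Covering in the Extended Code}
\label{sec:over}

From now on $\cC$ is an $R$-covering $(n,M)$ code, and
\[
N\triangleq n+1,\qquad \rho\triangleq N-2R\ge1 .
\]
We work with the code $\cC^*\subseteq\F_2^N$ obtained by adding an even
parity bit, and in the proofs ``codeword'' refers to $\cC^*$.

Let $A_j(v)$ be the number of codewords at distance $j$ from a word $v$,
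and let $L_j$ be the set of words at distance exactly $j$ from $\cC^*$.
The \Emph{trace} of a codeword $c$ at $v$ is the support of $v+c$.
Let $\Lambda(v)$ be the union of the traces of the codewords nearest
to~$v$, and let $\lambda(v)=|\Lambda(v)|$. If $v\in L_j$ then, by parity,
$v+e_i$ lies in $L_{j-1}$ for $i\in\Lambda(v)$ and in $L_{j+1}$ for
$i\notin\Lambda(v)$.

Let $\cY$ be the set of words whose weight has the parity of $R$, and
let $\cX=\F_2^N\setminus\cY$. For $y\in\cY$ and $x\in\cX$ define
\[
h(y)\triangleq|\Ball_R(y)\cap\cC^*|-1,\qquad
k(x)\triangleq|\Ball_{R-1}(x)\cap\cC^*|,\qquad
H(x)\triangleq\sum_{y\sim x}h(y).
\]
Deleting the last coordinate maps each of $\cY$ and $\cX$ bijectively
onto $\F_2^n$, and by parity it preserves the numbers of codewords in
these two balls. Hence $h\ge0$ and
\[
\sum_{\cY}h=M\,V(n,R)-2^n,\qquad \sum_{\cX}k=M\,V(n,R-1).
\]
(We omit the argument of a function when it is clear from the range of
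summation.) Thus~\eqref{eq:bound} states that the \Emph{slack}
\[
S\triangleq\rho\sum_{\cY}h-\varepsilon\sum_{\cX}(1-k)
=M\bigl(\rho V(n,R)+\varepsilon V(n,R-1)\bigr)-(\rho+\varepsilon)2^n
\]
is nonnegative.

Let $T\triangleq L_{R+1}=\{x\in\cX:k(x)=0\}$. A codeword at distance
$R+1$ from $x\in T$ is at distance $R$ from exactly $R+1$ neighbors
of~$x$. This gives van Wee's congruence:
\begin{equation}
\label{eq:cong}
H(x)=(R+1)A_{R+1}(x)-N\in\{\varepsilon,\ \varepsilon+R+1,\ \ldots\}
\qquad(x\in T).
\end{equation}

For a subset $T'\subseteq T$, let $\nu(y)$ be the number of neighbors of
$y$ outside $T'$. Since $\sum_{T'}H=\sum_{\cY}h\,(N-\nu)$, we have
\begin{equation}
\label{eq:slack}
S=\sum_{T'}(H-\varepsilon)+\sum_{\cY}h\,(\nu-2R)
+\varepsilon\sum_{\cX\setminus T'}(k-1).
\end{equation}
We take $T'=T$ everywhere except in Lemma~\ref{lem:33}. Then
$\nu=\lambda$ on $L_R$ and $\nu=N$ on $\cY\setminus L_R$.

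For $y\in L_R$, put
\[
m(y)\triangleq\sum_{i\in\Lambda(y)}\bigl(k(y+e_i)-1\bigr)
=(h(y)+1)R-\lambda(y).
\]
Since $\lambda\ge R$ on $L_R$, with equality exactly when $h=0$, we get
\begin{equation}
\label{eq:m}
h\,(\lambda-2R)=(h-1)(\lambda-R)-m\ \ge\ -m \qquad\text{on }L_R .
\end{equation}
The negative terms in~\eqref{eq:slack} are therefore caused by words of
$L_{R-1}$ that have several nearest codewords. The next lemma matches
these words with over-covering in $L_{R-2}$.

\begin{lemma}
\label{lem:inject}
Let $Z\subseteq L_{R-1}$, and let $Z'$ be the set of words of $L_{R-2}$
with a neighbor in~$Z$. Then
\[
\sum_{Z}(k-1)\le\sum_{Z'}A_R\le\sum_{Z'}h .
\]
\end{lemma}

\begin{proof}
For $R=1$ all three sums vanish, and the second inequality is clear.
Order sets of coordinates lexicographically: $Q'$ precedes $Q$ if the
least element of their symmetric difference lies in $Q'$. For $x\in Z$,
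let $Q'$ be the first of the traces of the $k(x)$ nearest codewords.
Let $c$ be any of the other $k(x)-1$ nearest codewords, with trace~$Q$.
Put $i=\min(Q\triangle Q')\in Q'\setminus Q$ and $y=x+e_i$. Then
$y\in Z'$, and the trace of $c$ at $y$ is $Q\cup\{i\}$, which has
size~$R$.

The codewords nearest to $y$ are those codewords nearest to $x$ whose
trace at $x$ contains~$i$. Hence $i\notin\Lambda(y)$ and
$Q'\setminus\{i\}\subseteq\Lambda(y)$. Every element of $Q$ that is
smaller than $i$ lies in $Q'$, so $i$ is the least element of
$(Q\cup\{i\})\setminus\Lambda(y)$. Thus $(y,c)$ determines $i$, and the
map $(x,c)\mapsto(y,c)$ is injective.
\end{proof}

\section{A Bound for Every Radius}
\label{sec:bound}

In this section we prove that $S\ge0$. We may assume that
$\varepsilon\ge1$, as otherwise~\eqref{eq:bound} is the sphere-covering
bound. A word $x\in L_{R-1}$ has $N-\lambda(x)$ neighbors in $L_R$, so
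$\sum_{L_R}m=\sum_{L_{R-1}}(k-1)(N-\lambda)$. Substituting~\eqref{eq:m}
in~\eqref{eq:slack} gives
\begin{equation}
\label{eq:four}
S=S_1+S_2+\rho S_3+\varepsilon S_4 ,
\end{equation}
where
\begin{align*}
S_1&=\sum_T(H-\varepsilon)+\sum_{L_R}(h-1)(\lambda-R), &
S_2&=\sum_{L_{R-1}}(k-1)(\lambda+\varepsilon-2R),\\
S_3&=\sum_{\cY\setminus L_R}h-\sum_{L_{R-1}}(k-1), &
S_4&=\sum_{\cX\setminus(T\cup L_{R-1})}(k-1).
\end{align*}
All the terms of $S_1$ and $S_4$ are nonnegative, and $S_3\ge0$ by
Lemma~\ref{lem:inject}. To handle $S_2$ we use the fact that close
codewords force $H>\varepsilon$ nearby, an idea that goes back to the
refinements in~\cite{Hou90},~\cite{Hon91}.

\begin{lemma}
\label{lem:crowded}
If $S_2$ has a negative term, then $S_1+S_2>0$.
\end{lemma}

\begin{proof}
Call $x\in L_{R-1}$ \Emph{crowded} if its term is negative, that is, if
$k(x)\ge2$ and $\lambda(x)<2R-\varepsilon$. Let $Y$ be the nonempty set
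of words in $L_R$ that have a crowded neighbor. A crowded word has
$\lambda\ge R$, and therefore
\[
2R-\varepsilon-\lambda\le\frac{R-\varepsilon}{R}(2R-\lambda)
\le\frac{R-\varepsilon}{R}(N-\lambda).
\]
Summing over the crowded words yields
$-S_2\le\frac{R-\varepsilon}{R}\sum_Y m$.

At a crowded word, the traces of two nearest codewords share at least
$\varepsilon-1$ coordinates. Hence at each $y\in Y$ two traces of size
$R$ share at least $\varepsilon$ coordinates. Let $z\in T$ be a neighbor
of~$y$. Then $h\ge1$ at $y$, and also at $z+e_i$ for each shared
coordinate~$i$. So $H(z)>\varepsilon$, and~\eqref{eq:cong} implies that
$H(z)-\varepsilon\ge\beta H(z)$, where $\beta=(R+1)/(R+1+\varepsilon)$.
Using~\eqref{eq:m}, we obtain
\[
S_1\ge\beta\sum_Y\bigl(h\,(N-\lambda)+(h-1)(\lambda-R)\bigr)
=\beta\sum_Y(\rho h+m)>\beta\sum_Y m .
\]
The lemma follows, since $\beta\ge(R-\varepsilon)/R$.
\end{proof}

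Hence $S_1+S_2\ge0$ in all cases, and~\eqref{eq:four} gives our first
result.

\begin{theorem}
\label{thm:bound}
For all $n\ge2R\ge2$,
\[
K(n,R)\cdot\left(V(n,R)-\frac{\varepsilon}{n+1-2R+\varepsilon}\binom nR
\right)\ge2^n .
\]
\end{theorem}

\begin{corollary}
\label{cor:div}
If $R+1$ divides $n$, then
$K(n,R)\ge 2^n\big/\bigl(V(n,R)-\binom n{R-1}\bigr)$.
\end{corollary}

For instance, $K(21,2)\ge9940$ and $K(24,2)\ge60568$, whereas the van
Wee bound gives $9893$ and $60350$.

\section{Structure of Codes that Meet the Bound}
\label{sec:struct}

We now turn to equality. Call $\cC$ \Emph{tight} if $\varepsilon\ge1$
and $S=0$. The nearly perfect codes of~\cite{BER25} and~\cite{SaSc26}
are tight.

\begin{lemma}
\label{lem:tight}
A tight code has the following properties.
\begin{itemize}
\item[(1)] $H=\varepsilon$ on $T$, and $h\le1$ on $L_R$.
\item[(2)] If $k(x)\ge2$, then $x\in L_{R-1}$, $k(x)=2$, and
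$\lambda(x)=2R-\varepsilon$.
\item[(3)] If $y\notin L_R$ and $h(y)\ge1$, then $y\in L_{R-2}$ and $y$
has a unique nearest codeword. Moreover,
$\sum_{L_{R-2}}A_R=\sum_{L_{R-1}}(k-1)$.
\end{itemize}
\end{lemma}

\begin{proof}
By~\eqref{eq:four} and Lemma~\ref{lem:crowded}, we have $S_3=0$, and
every term of $S_1$, $S_2$, and $S_4$ vanishes. This gives (1) and (2);
note that $k(x)\le2$ because $h\ge k(x)-1$ at a neighbor of $x$
in~$L_R$. The equality $S_3=0$ forces $h=0$ on
$\cY\setminus(L_R\cup L_{R-2})$ and equality throughout
$\sum_{L_{R-1}}(k-1)\le\sum_{L_{R-2}}A_R\le\sum_{L_{R-2}}h$, which
is~(3).
\end{proof}

\begin{theorem}
\label{thm:distance}
A tight code $\cC$ has minimum distance at least $2R-1$, unless
$(n,M,R)=(6,4,2)$.
\end{theorem}

\begin{proof}
Suppose that two codewords of $\cC^*$ are at distance $2j$, where
$1\le j\le R-1$. If $j\le R-2$, some word is at distance $R-2$ from
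both, contrary to Lemma~\ref{lem:tight}(3). So $j=R-1$ for every such
pair. Applying Lemma~\ref{lem:tight}(2) to a word midway between the two
codewords gives $\varepsilon=2$.

Let $p>0$ be the number of such pairs. By parts (2) and (3) of the
lemma,
\[
p\binom{2j}{j}=\sum_{L_{R-1}}(k-1)=\sum_{L_{R-2}}A_R=2p\binom{2j}{j-1}.
\]
Hence $j=1$ and $R=2$, so $3$ divides $n$ and $M(n^2-n+2)=2^{n+1}$.
We finish as in~\cite{SaSc26}. The number $(2n-1)^2+7$ is a power
of~$2$, and by Nagell's theorem~\cite{Nag61} this happens only for
$2n-1\in\{1,3,5,11,181\}$. As $n\ge4$ is a multiple of $3$, we get $n=6$
and $M=4$.
\end{proof}

The exception is needed, as the doubled repetition code of length $6$
shows. We next treat $\varepsilon=1$, which is the case that contains
the codes of~\cite{BER25}. Part~(1) of the following theorem is their
partner theorem.

\begin{theorem}
\label{thm:eps1}
Let $\cC$ be a tight code with $n\equiv-2\pmod{R+1}$.
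\begin{itemize}
\item[(1)] If $R=1$, then each codeword has exactly one other codeword
within distance two.
\item[(2)] If $R\ge2$, then $n=2R$ and $\cC$ consists of two words at
distance $2R-1$ or $2R$.
\end{itemize}
\end{theorem}

\begin{proof}
Here $\varepsilon=1$, so $\cC^*$ has minimum distance at least $2R$ by
Theorem~\ref{thm:distance}. For $x\in L_{R-1}$ put $a(x)=A_{R+1}(x)$.
We claim that $a(x)\le1$. The traces of size $R+1$ at $x$ avoid
$\Lambda(x)$, and they are pairwise disjoint because $h\le1$ on $L_R$.
If $i$ and $j$ belonged to two different such traces, then $x+e_i+e_j$
would lie in $T$ and have $H\ge2$, a contradiction.

For $R=1$ we have $\sum_{\cC^*}a=\sum_{\cY}h=M(n+1)-2^n=M$. Hence $a=1$
on $\cC^*$, which proves~(1).

Let $R\ge2$, and let $Y_i=\{y\in L_R:h(y)=i\}$. The set $Y_1$ is
nonempty, since $\sum_{\cY}h>0$. Each word of $T$ has one neighbor in
$Y_1$ and $N-1$ neighbors in $Y_0$, so
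\[
|T|=\rho|Y_1|,\qquad (N-1)|T|=(N-R)|Y_0| .
\]
A word with $a(x)=1$ has $R+1$ neighbors in $Y_1$ and $\rho$ neighbors
in $Y_0$, and each word of $Y_1$ has $2R$ such neighbors. Therefore the
average over $Y_0$ of $\sigma(y)=\sum_{i\in\Lambda(y)}a(y+e_i)$ is
\[
\bar\sigma=\frac{2R\rho|Y_1|}{(R+1)|Y_0|}
=\frac{2R(N-R)}{(R+1)(N-1)},
\]
and $0<\bar\sigma<2$. On the other hand, summing $A_{R+1}$ over the
neighbors of $y\in Y_0$ and using~\eqref{eq:cong} gives
\[
\sigma(y)+(N-R)\frac{N+1}{R+1}=(R+2)A_{R+2}(y)+N-R .
\]
So $\sigma$ is constant modulo $R+2$, and since $0\le\sigma\le R$, it is
constant. It follows that $\bar\sigma=1$, that is,
$(R-1)(N-2R-1)=0$. Thus $n=2R$, and $S=0$ gives $M=2$.
\end{proof}

Both codes in part~(2) are nearly perfect~\cite{SaSc26}, so the
classification for $\varepsilon=1$ and $R\ge2$ is complete.

\section{Optimality of the Doubled Golay Code}
\label{sec:golay}

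In this section we prove that $K(24,3)\ge8192$. Suppose otherwise.
After adding codewords if necessary, we have a $3$-covering code with
$n=24$ and $M=8191$. Then $N=25$, $\varepsilon=3$, $\rho=19$, and
\begin{equation}
\label{eq:S}
S=45078M-22\cdot2^{24}=135146<16.5M .
\end{equation}
The odd words form $\cY=L_1\cup L_3$, the even words form
$\cX=\cC^*\cup L_2\cup T$, and $H\in\{3,7,11,\ldots\}$ on~$T$.
Let $p$ be the number of unordered pairs of codewords at distance two.
For $y\in\cY$ define
\[
\omega(y)\triangleq A_5(y)+8A_3(y)+35A_1(y)-35,\qquad
\Phi(y)\triangleq(\omega(y)-1)\Bigl(h(y)-\frac{\omega(y)}{28}\Bigr).
\]
We will bound $\sum_{\cY}\Phi$ from below by Delsarte's
method~\cite{Del73} and from above in terms of the slack. The two bounds
conflict for the following reason. The first requires $\omega$ to be
about $2$ on the doubly covered words. But at a word midway between two
codewords at distance six, a count modulo~$5$ gives $\omega\le1$ unless
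there is slack nearby. Counts of this kind underlie Zhang's
pair-covering inequalities~\cite{Zha91}.

\subsection{The lower bound}

\begin{lemma}
\label{lem:fourier}
$\sum_{\cY}\Phi>232M+215p$.
\end{lemma}

\begin{proof}
Put $t=A_3+A_1$ and $v=A_5+8A_3+35A_1$. These functions vanish on $\cX$,
and on $\cY$ we have $t=h+1$, $v=\omega+35$, and
\begin{equation}
\label{eq:expand}
28\Phi=(28tv-v^2)+43v-1008t-252 .
\end{equation}
For $u\in\F_2^{25}$ of weight $w$, let $\theta=25-2w$, $z=\theta^2$, and
$\chi(u)=\sum_{c\in\cC^*}(-1)^{\langle u,c\rangle}$. The Fourier
transform of $A_j$ is $P_j\chi$, where $P_j$ is the $j$th Krawtchouk
polynomial, and $2^{-25}\sum_uP_j\chi^2$ is the number of ordered pairs
of codewords at distance~$j$ (see~\cite[Ch.~5]{McSl77}). For length $25$,
\begin{gather*}
P_1=\theta,\qquad P_2=\frac{z-25}{2},\qquad P_3=\frac{\theta(z-73)}{6},\\
P_4=\frac{z^2-142z+1725}{24},\qquad
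P_5=\frac{\theta(z^2-230z+8149)}{120}.
\end{gather*}
The transforms of $t$ and $v$ are therefore $U\chi$ and $W\chi$, where
\[
U=\frac{\theta(z-67)}{6},\qquad W=\frac{\theta(z^2-70z+669)}{120}.
\]
Expansion shows that $28UW-W^2=G_1+G_2$, where
\begin{align*}
G_1&=\frac{(569z-z^2-4320)(z-1)(z-49)(z-81)}{14400},\\
G_2&=\frac{401z^2-11630z-35721}{30}=320.8\,P_4+3020.8\,P_2+13511.8 .
\end{align*}
Now $z$ is an odd square, so $(z-1)(z-49)(z-81)\ge0$. The remaining
factor of $G_1$ is positive for $9\le z\le529$. Hence $G_1\ge0$ except
at the two words with $z=625$, where $\chi^2=M^2$ and
$G_1=-260691.6\cdot2^{11}$. By Parseval's identity,
\[
\sum_{\cY}(28tv-v^2)\ge13511.8\,M+6041.6\,p-260691.6\,\frac{M^2}{8192}.
\]
Finally, $\sum_{\cY}v=72405M$, $\sum_{\cY}t=2325M$, and $|\cY|=2^{24}$.
So~\eqref{eq:expand} yields
\[
28\sum_{\cY}\Phi\ge
M\Bigl(783326.8-260691.6\cdot\frac{8191}{8192}
-516096\cdot\frac{8192}{8191}\Bigr)+6041.6\,p .
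\]
The coefficient of $M$ exceeds $6508>28\cdot232$, and
$6041.6>28\cdot215$.
\end{proof}

\subsection{The upper bound}

We first show that the small slack rules out very dense clusters of
codewords.

\begin{lemma}
\label{lem:33}
$h\le33$ on $\cY$.
\end{lemma}

\begin{proof}
Fix $y_0\in\cY$. We apply~\eqref{eq:slack} with
$T'=T\setminus\Ball_5(y_0)$, and we put $Z=L_2\setminus\Ball_5(y_0)$.
The term $h\,(\nu-6)$ equals $19h$ on $\Ball_4(y_0)\cap\cY$ and on $L_1$.
It is nonnegative at distance six from $y_0$, since a word there has six
neighbors in $\Ball_5(y_0)$. At every other $y\in L_3$ it is at least
$-m(y)$ by~\eqref{eq:m}, and the neighbors of such a $y$ in $L_2$ belong
to~$Z$.

A word of $Z$ with $k\ge2$ has at most $22$ neighbors in $L_3$. So the
terms $-m(y)$, together with the terms $3(k-1)$ for $Z$, add up to at
least $-19\sum_Z(k-1)$. By Lemma~\ref{lem:inject}, this is offset by the
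terms $19h$ for $Z'\subseteq L_1\setminus\Ball_4(y_0)$. Hence
\[
S\ge19\sum_{\Ball_4(y_0)\cap\cY}h+3\sum_{\Ball_5(y_0)\cap\cX}(k-1).
\]
These two sums have $12951$ and $55455$ terms. A codeword in
$\Ball_3(y_0)$ is within distance three of at least
$2325-\binom{22}3=785$ words of the first range, and within distance two
of $301$ words of the second. Thus
\[
135146\ge15818\,(h(y_0)+1)-412434 ,
\]
and $h(y_0)+1\le34$.
\end{proof}

Return to $T'=T$, and distribute the slack by setting, for $y\in\cY$,
\[
s(y)\triangleq h(y)(\nu(y)-6)
+\sum_{x\in T,\ x\sim y}h(y)\Bigl(1-\frac3{H(x)}\Bigr),
\qquad E(y)\triangleq\Phi(y)-14s(y).
\]
Each factor $1-3/H(x)$ is either $0$ or at least $4/7$.
Equation~\eqref{eq:slack} becomes
\begin{equation}
\label{eq:share}
S=\sum_{\cY}s+3\sum_{L_2}(k-1)+6p .
\end{equation}
Since $\omega$ is an integer, we have
\begin{equation}
\label{eq:Phi}
\Phi\le7h^2-h/2,\qquad\text{and}\qquad \Phi\le\omega-1\ \text{ when }h=1.
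\end{equation}
In particular, $E\le0$ when $h=0$. Put $b(h)=266h-7h^2+h/2$. Then
\begin{equation}
\label{eq:b}
b(1)=259.5,\qquad b(h)\ge238h\ \ (2\le h\le4),\qquad
b(h)>1155\ \ (5\le h\le33).
\end{equation}

Let $y\in L_3$. We let $F$ range over the traces of size five at $y$,
and we write $\iota(F)=|F\cap\Lambda(y)|$. For $i\in\Lambda(y)$ and
$j\notin\Lambda(y)$,
\[
h(y+e_i+e_j)=k(y+e_i)-1+|\{F: i,j\in F\}| .
\]
Summing over $i$ gives
\begin{equation}
\label{eq:local}
H(y+e_j)\ge h(y)+m(y)+\sum_{F\ni j}\iota(F)\qquad(j\notin\Lambda(y)).
\end{equation}

\begin{lemma}
\label{lem:many}
If $y\in L_3$ and $h(y)\ge2$, then $E(y)\le-\binom{\lambda(y)}2$.
\end{lemma}

\begin{proof}
Note that $4\le\lambda\le3h+3$. Let $h\ge4$. Since $H\ge h$ at the
$25-\lambda$ neighbors of $y$ in $T$, we have $s\ge19h-3(25-\lambda)$.
Therefore
\[
E+\binom\lambda2\le-b(h)+42(25-\lambda)+\binom\lambda2\le-b(h)+888<0 .
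\]
Now let $h\in\{2,3\}$. By~\eqref{eq:local}, $H\ge4h+3-\lambda$ at every
neighbor in~$T$. If $\lambda\le4h-1$, then $H\ge7$ there, so
$s\ge h\bigl(\lambda-6+\frac47(25-\lambda)\bigr)\ge10h$ and
$E\le7h^2-140h\le-\binom{11}2$. Otherwise $(h,\lambda)$ is $(2,8)$,
$(2,9)$, or $(3,12)$. Then $s\ge h\,(\lambda-6)$ and~\eqref{eq:Phi} give
$E\le-29$, $E\le-57$, and $E\le-190$, respectively, which suffices.
\end{proof}

Consider next a word $y\in L_3$ with $h(y)=1$, and let $Q,Q'$ be the
traces of its two nearest codewords. The words $y+e_i+e_j$ with
$i\in Q\setminus Q'$ and $j\in Q'\setminus Q$ will be called the
\Emph{cross words} of~$y$. They lie in $L_3$, because no trace of size
three at $y$ contains both $i$ and~$j$. Let $q(y)$ be the number of
cross words with $h\ge2$, that is, the number of such pairs $\{i,j\}$
that lie in some~$F$. Call $y$ \Emph{special} if $\lambda(y)=6$, all its
neighbors in $T$ have $H=3$, and some $F$ meets one of $Q,Q'$ in exactly
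two coordinates and is disjoint from the other.

\begin{lemma}
\label{lem:two}
Let $y\in L_3$ and $h(y)=1$. Then $E(y)-q(y)$ is at most $29$ if
$\lambda(y)=4$, at most $15$ if $\lambda(y)=5$, at most $1$ if $y$ is
special, and at most $0$ otherwise.
\end{lemma}

\begin{proof}
If some neighbor in $T$ has $H\ge7$, then $14s\ge14(\lambda-6)+8$ and
$\Phi\le6.5$, and we are done. So assume that $H=3$ at all these
neighbors. Then $E\le14(6-\lambda)+\omega-1$.

Let $j\notin\Lambda(y)$. By~\eqref{eq:cong}, $A_4(y+e_j)=7$, so $j$ lies
in exactly five sets~$F$. Since $m=6-\lambda$, it follows
from~\eqref{eq:local} that $\sum_{F\ni j}\iota(F)\le\lambda-4$.
In particular, every $F$ has $\iota(F)\le\lambda-4\le2$ or $\iota(F)=5$.
Let $n_i$ be the number of sets $F$ with $\iota(F)=i$. Summing over $j$,
we get $\sum_F(5-\iota(F))=5(25-\lambda)$ and
\[
4n_1+6n_2\le(25-\lambda)(\lambda-4).
\]
As $\omega=A_5-19$, the first relation can be written as
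\[
\omega=6-\lambda+\frac{n_1+2n_2}{5}+n_5 .
\]

\Emph{Case 1:} $\lambda=4$. Then $n_1=n_2=n_5=0$, so $\omega=2$ and
$E\le29$.

\Emph{Case 2:} $\lambda=5$. Then $n_2=0$ and $n_1\le5$. Also $n_5\le1$,
and $n_5=1$ implies $q=4$. Hence $E\le15+n_5\le15+q$.

\Emph{Case 3:} $\lambda=6$. Since $4n_1+6n_2\le38$, the integer
$(n_1+2n_2)/5$ is at most $2$, and it is at most $1$ if $n_2=0$.
If $q=0$, then no $F$ meets both $Q$ and~$Q'$. Thus $n_5=0$, and $n_2>0$
only if $y$ is special, which gives the claim. If $q\ge1$, then
$E\le1+n_5\le q$. Indeed, $n_5\le6$, while $n_5\ge1$ implies $q\ge6$ and
$n_5=6$ implies $q=9$.
\end{proof}

For $\ell=3,4$, let $X_\ell=\{x\in L_2:k(x)=2,\ \lambda(x)=\ell\}$.
For $x\in X_3\cup X_4$, let $\delta(x)$ be the number of neighbors of
$x$ in $L_3$ that have $h=1$.

\begin{lemma}
\label{lem:L3}
$\displaystyle\sum_{L_3}E\le\sum_{X_3}14.5\,\delta+\sum_{X_4}(15\delta+70)$.
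\end{lemma}

\begin{proof}
If $y'=y+e_i+e_j$ is a cross word of $y$, then $i,j\in\Lambda(y')$.
So $y'$ is a cross word of at most $\binom{\lambda(y')}2$ words, and the
terms $q(y)$ in Lemma~\ref{lem:two} are absorbed by
Lemma~\ref{lem:many}. A word of $L_3$ with $h=1$ has two neighbors in
$X_3$ if $\lambda=4$, and one neighbor in $X_4$ if $\lambda=5$. It
remains to show that there are at most $70|X_4|$ special words.

Let $y$ be special, with $Q=\{i,j,l\}$ and $F\cap\Lambda(y)=\{j,l\}$.
For each of the three coordinates $r\in F\setminus\{j,l\}$, put
$z=y+e_r\in T$ and $x=z+e_j+e_l$. The codewords with traces $Q$ and $F$
at $y$ have the disjoint traces $\{i,r\}$ and $F\setminus\{j,l,r\}$
at~$x$, and $x\in L_2$ because $z\in T$. The words $z+e_j$ and $z+e_l$
are neighbors of $x$, so both have $h\ge k(x)-1\ge1$. Since $H(z)=3$, we
conclude that $k(x)=2$ and that $y$ is the only other neighbor of $z$
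with $h>0$. Thus $x\in X_4$, the pair $\{j,l\}$ avoids $\Lambda(x)$, and
$(x,\{j,l\})$ determines~$y$. Hence the number of special words is at
most $\frac13\binom{21}2|X_4|=70|X_4|$.
\end{proof}

\begin{lemma}
\label{lem:L1}
$\displaystyle\sum_{X_3}(14.5\,\delta-48.5)+\sum_{X_4}(15\delta+28)
\le-\sum_{L_1}E$.
\end{lemma}

\begin{proof}
We divide each term on the left among the neighbors of $x$ in $L_1$.
A word of $X_4$ has four such neighbors, all with $A_1=1$, and it gives
$3.75\delta+7$ to each. A word of $X_3$ gives $\delta/2$ to its neighbor
with $A_1=2$, and $7\delta-24.25$ to each of its two neighbors with
$A_1=1$. On $L_1$ we have $s=19h$, and so $-E\ge b(h)\ge0$. It suffices
to show that each $y\in L_1$ receives at most $b(h(y))$.

If $A_1(y)\ge3$, then $y$ receives nothing. If $A_1(y)=2$, then $h\ge1$
and $y$ receives at most $23\cdot11=253<b(h)$.

Let $A_1(y)=1$, with $y+e_i\in\cC^*$. There are $h$ traces of size three
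at~$y$; let $f$ be the number of coordinates other than $i$ that lie in
none of them. For $j\ne i$, the word $x=y+e_j$ has $k(x)=2$ exactly when
$j$ lies in just one of these traces, say~$Q$. In that case $x\in X_3$
if $i\in Q$, and $x\in X_4$ otherwise. Moreover, $\delta(x)\le f$, since
$h(x+e_l)\ge2$ whenever $l\notin\Lambda(x)$ lies in another such trace.
So a trace that avoids $i$ accounts for at most $11.25f+21$, and a trace
that contains $i$ accounts for at most $\max\{0,14f-48.5\}$. Also, at
most $24-f$ neighbors contribute, each at most
$\max\{3.75f+7,\ 7f-24.25\}$.

If $h=0$, nothing is received. If $h=1$, then either $i\notin Q$ and
$f=21$, or $i\in Q$ and $f=22$, and the total is at most $259.5$.
If $h\ge2$ and $f\ge20$, the total is at most
$(24-f)(7f-24.25)\le463$. If $2\le h\le4$ and $f\le19$, it is at most
$235h$. If $h\ge5$, it is at most $7(f+1)(24-f)\le1092$. In each case
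the claim follows from~\eqref{eq:b} and Lemma~\ref{lem:33}.
\end{proof}

\begin{theorem}
\label{thm:golay}
$K(24,3)=8192$.
\end{theorem}

\begin{proof}
Each word of $X_3$ is at distance two from both codewords of a pair at
distance two, so $|X_3|\le46p$. Adding Lemmas~\ref{lem:L3}
and~\ref{lem:L1} gives
\[
\sum_{\cY}E\le48.5|X_3|+42|X_4|\le42\sum_{L_2}(k-1)+299p .
\]
By~\eqref{eq:share} and~\eqref{eq:S}, it follows that
\[
\sum_{\cY}\Phi=\sum_{\cY}E+14\sum_{\cY}s\le14S+215p<231M+215p ,
\]
which contradicts Lemma~\ref{lem:fourier}. Hence $K(24,3)\ge8192$, and
Example~\ref{ex:golay} gives the reverse inequality.
\end{proof}

\begin{corollary}
If there is a binary perfect code of length $n-1$ and radius $R\ge1$
with at least two codewords, then $K(n,R)=2K(n-1,R)$.
\end{corollary}

\begin{proof}
Such a code has the parameters of a Hamming code, of a repetition code
of odd length, or of the Golay code~\cite[Ch.~6]{McSl77}. The three cases
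follow from $K(2^r,1)=2^{2^r-r}$~\cite{vWee88}, from
$K(2R+2,R)=4$~\cite{CLS86}, and from Theorem~\ref{thm:golay}.
\end{proof}

\section{Conclusion and Future Work}
\label{sec:conclude}

The refined van Wee bound was shown to hold, in its strongest form,
without any condition on the minimum distance. The codes of radius
$R\ge2$ that meet it were classified for $\varepsilon=1$, and the
doubled Golay code was proved to be optimal. The following problems are
not settled here.

\begin{enumerate}
\item
Is $K(n,R)\ge2^n/V(n-1,R)$ whenever $R+1$ divides $n$?
Corollary~\ref{cor:div} proves this for $R\le2$, and
Theorem~\ref{thm:golay} proves it for $(n,R)=(24,3)$. For $R\ge3$, the
denominator in Corollary~\ref{cor:div} exceeds $V(n-1,R)$ by
$V(n-1,R-3)$.
\item
Does every codeword of a $3$-covering $(24,8192)$ code have exactly one
other codeword within distance four? Distance two is not enough: the
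union of the extended Golay code and its translate by a word of weight
three is $3$-covering and has minimum distance three.
\item
Are there tight codes with $R\ge4$ and $2\le\varepsilon\le R$?
By Theorem~\ref{thm:distance} and~\cite{SaSc26}, there are at most
finitely many for each radius.
\end{enumerate}

\end{document}
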